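# Intertwining Operators for Non-Compact Lie Groups: the Complete SU(n,n) Multiplets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all intertwining operators between the elementary representations of $SU(n,n)$ induced from finite-dimensional representations of the parabolic subgroup with $\mathcal M=sl(n,\mathbb C)_{\mathbb R}$. The classification covers every $n$ and all main and reduced multiplets. Existence is decided by a cyclic bracket rule. The operator is unique up to a factor, except for Knapp–Stein pairs, where the operators form a space of explicit dimension at most $n+1$. Many operators are neither differential nor of Knapp–Stein type, and are not products of such. We also find the composition factors of every representation and of the image of every operator. The case $SU(3,3)$ is written out.

## 1 Introduction

Invariant field equations and invariant two-point functions both define intertwining operators between elementary representations (ERs). Dobrev arranged the ERs of $su(n,n)$ in multiplets, giving the reduced multiplets for $n=3$ in [1] and for $n=4$ in [2] (see the review [3]). The arrows of these multiplets are differential operators, together with the Knapp–Stein operators [4] that join each ER to its conjugate.

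The differential operators are dual to homomorphisms of generalized Verma modules, and are known for all $n$ [5, 6]. Less is known about the ERs as representations of the real group. For line bundles their structure was found by Kashiwara–Vergne and Lee [7, 8]. For vector bundles there are results for $n=2$ [9], and on the socle of an ER with a finite-dimensional quotient [10].

Here we determine, for all $n$, the composition factors, socle and top of each ER (Theorem 1), all intertwining operators (Theorem 2), and the composition factors of their images (Theorem 3). To our knowledge these results are new apart from the cases just named. They show that the multiplets of [1] contain further operators: each main multiplet of $SU(3,3)$ has 18 that are neither differential nor of Knapp–Stein type.

The use of cup diagrams with translation functors comes from category $\mathcal O$ [11, 12]. Our labels $(p,q)$ are modelled on the signed tableaux of [13], and quadratic identities like the one in Lemma 2 are familiar from [14]. An analogue of Theorem 1 for $p$-adic $GL_n$, with a cyclic bracket rule for the socle, appears in [15].

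## 2 Preliminaries

Let $G=SU(n,n)$ act on $V=\mathbb C^{2n}=V_+\oplus V_-$, and let $K=S(U(n)\times U(n))$. Let $P=MAN$ be the stabilizer of an isotropic $n$-plane. Then $G/P\cong U(n)$ and $MA=\{g\in GL(n,\mathbb C):\det g\in\mathbb R\}$. An ER is the space of sections of the bundle on $G/P$ defined by a finite-dimensional irreducible representation of $MA$.

We work with $K$-finite vectors and let all of $\mathfrak g=gl(2n,\mathbb C)$ act, so a $K$-type is a pair $(\kappa,\kappa')$ of highest weights of $gl(n)$. By the Casselman–Wallach theorem, the module maps are exactly the continuous intertwining operators between the smooth ERs [16].

The *socle* and *top* of a module are its largest semisimple submodule and quotient. In a multiplicity-free module each composition factor *generates* a submodule, the least one containing it. We use two theorems of Harish-Chandra [16].

**(F1)** An irreducible module is determined by the action of $U(\mathfrak g)^K$ on the multiplicity space of any one of its $K$-types, and this action is irreducible.

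**(F2)** Every irreducible module is a subquotient of a minimal principal series. The composition factors of the latter depend only on the Weyl orbit of the inducing data.

For a weight $\xi$ put $Y(\xi)=\{\xi_i-i+1\}$. This multiset labels the infinitesimal character of highest weight $\xi$. Let $\Omega=\sum e_{st}\otimes e_{ts}$. For a module $Z$, let $F_jZ$ be the generalized $j$-eigenspace of $\Omega$ on $Z\otimes V$. Let $E_jZ$ be the generalized $(-j-2n)$-eigenspace on $Z\otimes V^*$. The functor $F_j$ raises an entry $j$ of the infinitesimal character to $j+1$, and $E_j$ does the reverse.

These functors are exact and biadjoint, and they satisfy the relations of $sl(\infty)$ on Grothendieck groups [17, 11]. Each pair $E_j,F_j$ is an $sl(2)$-categorification [18, §7.4]; the construction there applies to any Serre category of finite-length modules stable under tensoring with $V$ and $V^*$. We need the following case of [18, Prop. 5.20].

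**(F3)** If $L$ is irreducible and $F_j^2L\ne0=F_j^3L$, then the socle and top of $F_jL$ are irreducible and isomorphic, and $\operatorname{End}(F_jL)=\mathbb C[x]/(x^2)$ with $x=\Omega-j$.

## 3 The non-compact Lie algebra su(n,n)

### 3.1 Signatures and words

Let $\mathcal S$ and $\mathcal Q=V/\mathcal S$ be the tautological bundles on the Grassmannian of $n$-planes, and let $\Sigma^\alpha$ denote a Schur functor. For strictly decreasing integer sequences $a,b$ of length $n$, let $\mathcal C(a|b)$ be the space of sections over $G/P$ of

$$\Sigma^\alpha\mathcal Q\otimes\Sigma^\beta\mathcal S,\qquad \alpha_i=a_i+i-1,\quad \beta_i=b_i+n+i-1. \tag{1}$$

The group $M$ has two components, so (1) may also be *twisted* by the character $\operatorname{sgn}\det$. This gives all ERs with integral infinitesimal character. The weights $\kappa,\kappa'$ are integral in the untwisted case and half-integral in the twisted case. No operator connects the two cases, and we fix one of them.

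The signature of [1] is

$$n_i=a_i-a_{i+1},\qquad n_{n+i}=b_i-b_{i+1},\qquad c=-\tfrac12\sum(a_i-b_i).$$

Signatures with some $n_j=0$, kept in [1] as limits, label no finite-dimensional representation and are omitted.

A multiplet consists of the ERs with a given infinitesimal character $a\cup b=\{z_1\ge\dots\ge z_{2n}\}$. Its Dynkin labels are $m_i=z_i-z_{i+1}$. Double entries belong to both $a$ and $b$. Let there be $2\ell$ simple entries, so that $n-\ell$ of the $m_i$ vanish. The main multiplets are those with $\ell=n$.

List the simple entries in decreasing order, writing $+$ for those in $a$ and $-$ for those in $b$. The ERs of the multiplet then become $\mathcal C(\lambda)$, where $\lambda$ runs over the words with $\ell$ letters of each sign. The Knapp–Stein conjugate of $\mathcal C(\lambda)$ is $\mathcal C(-\lambda)$.

### 3.2 Scalar representations

The *standard* multiplet with $2\ell$ simple entries has infinitesimal character

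$$\{\ell,\dots,\ell-n+1\}\cup\{0,\dots,-n+1\}.$$

It contains the line bundle ERs $J_\ell^+=\mathcal C(+^\ell-^\ell)$ and $J_\ell^-=\mathcal C(-^\ell+^\ell)$. Their $K$-types are the $(\kappa,\kappa')$ with $Y(\kappa')=\ell+1-Y(\kappa)$, each occurring once. In this normalization Lee's theorem [8] reads as follows.

**(F4)** Twisted $J_\ell^\pm$ are irreducible and isomorphic. Untwisted $J^\pm_\ell$ both have the composition factors $L_{p,q}$, with $p,q\ge0$ and $n-\ell\le p+q\le n$. The $K$-types of $L_{p,q}$ are those for which $Y(\kappa)$ has $p$ elements $>\ell$ and $q$ elements $\le0$. In $J_\ell^+$, the submodule generated by $L_{p,q}$ has the factors $L_{p',q'}$ with $p'\le p$ and $q'\le q$. In $J_\ell^-$ the inequalities are reversed.

Say that a module has *type* $(p,q)$ if, on its $K$-types, exactly $p$ coordinates of $\kappa$ are unbounded above and $q$ are unbounded below. Thus $L_{p,q}$ has type $(p,q)$.

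### 3.3 Translation between multiplets

Let $\mathcal H$ be the category of finite-length modules whose composition factors occur in ERs. Let $\mathcal H_\ell$ be its part with the standard generalized infinitesimal character.

Apply Pieri's rule and the sequence $0\to\mathcal S\to V\to\mathcal Q\to0$. Then $F_j\mathcal C(a|b)$ has as submodule the ER obtained by raising $j$ in $b$, and as quotient the ER obtained by raising $j$ in $a$. A term is absent if the raising is impossible. A similar rule holds for $E_j$.

Suppose the multiplicities of $j,j+1$ are $(1,0)$, $(2,1)$ or $(2,0)$. They are interchanged by $F_j$ and $E_j$, or in the last case by the divided squares, which are summands of tensoring with $\Lambda^2V$ and $\Lambda^2V^*$. No entry in $\mathcal H$ has multiplicity three, so by $sl(2)$ theory these functors are mutually inverse on Grothendieck groups. Being exact and biadjoint, they are equivalences. They take each ER to the ER with the same word. So every multiplet is equivalent to a standard one.

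Composing these equivalences with $F_j$ at multiplicities $(2,0)$ gives functors

$$\operatorname{Cup}_i:\mathcal H_{\ell-1}\to\mathcal H_\ell,\qquad 1\le i<2\ell,$$

which create the simple entries in positions $i,i+1$. They carry the natural nilpotent endomorphism $x=\Omega-j$. Let $\operatorname{Cap}_i$ be the biadjoint functor.

**Lemma 1.**

(a) Let the word $u$ have length $i-1$. Then $\operatorname{Cap}_i$ takes $\mathcal C(u{+}{-}v)$ and $\mathcal C(u{-}{+}v)$ to $\mathcal C(uv)$, and it kills the ERs with $\lambda_i=\lambda_{i+1}$. There is an exact sequence, on both ends of which $x$ vanishes,

$$0\to\mathcal C(u{-}{+}v)\to\operatorname{Cup}_i\mathcal C(uv)\to\mathcal C(u{+}{-}v)\to0. \tag{2}$$

(b) A linear relation between products of the $E_j,F_j$ that holds on formal sums of signatures holds on the Grothendieck group of $\mathcal H$.

(c) For irreducible $L'$, the socle and top of $\operatorname{Cup}_iL'$ are isomorphic to one irreducible module $L$, which occurs twice, and $x\neq0$ on $\operatorname{Cup}_iL'$. Moreover $\operatorname{Cap}_iL=L'$, and every irreducible module not killed by $\operatorname{Cap}_i$ arises in this way.

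(d) $L$ and $L'$ have the same type.

*Proof.* (a) This is the rule above. The operator $\Omega$ is a difference of Casimir operators, so it is scalar on each end of (2).

(b) Restrict the entries to an interval of $N$ integers. The Grothendieck group is then a finite-dimensional $gl(N)$-module whose weights have coordinates $0,1,2$. Its irreducible summands have highest weights $(2^k,1^{2n-2k},0,\dots)$. All of these occur in $\Lambda^n\mathbb C^N\otimes\Lambda^n\mathbb C^N$, which is the formal span of the signatures.

(c) By (F3), $\operatorname{Cup}_iL'$ is reducible and contains $L$ at least twice. By adjunction $\operatorname{Cap}_iL\ne0$, and by (b) the class of $\operatorname{Cap}_i\operatorname{Cup}_iL'$ is $2[L']$. So $\operatorname{Cap}_iL=L'$ and the multiplicity is two. If $L_1$ is irreducible and $L'\subset\operatorname{Cap}_iL_1$, adjunction shows that $L_1$ is the top of $\operatorname{Cup}_iL'$.

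(d) Each of $L,L'$ is a subquotient of the other tensored with a finite-dimensional module. Such tensoring moves $K$-types by a bounded amount. ∎

Lemma 1 and (F4) are unchanged if all arrows are reversed and $+$ is interchanged with $-$. The word "dually" refers to this symmetry.

## 4 Multiplets of SU(n,n)

### 4.1 The classification

A *cup diagram* $D$ on $2\ell$ points in a row consists of non-crossing cups, each joining two points, and rays at the other points. No ray lies inside a cup. The *closure* $\bar D$ joins the first ray to the last, the second to the last but one, and so on. A word *orients* $D$ if it has opposite signs at the two ends of every cup of $\bar D$.

Given $\lambda$, repeatedly join an adjacent pair $+-$ by a cup and delete it. What remains is $-^r+^r$ for some $r=r(\lambda)$. Put rays at these points and call the resulting diagram $D_\lambda$.

**Theorem 1.** In an untwisted multiplet, the composition factors of the ERs are pairwise inequivalent modules $L(D;p,q)$. Here $D$ is any cup diagram, with $2r$ rays, and $p,q\ge0$ satisfy $p+q=n-r$. In a twisted multiplet they are pairwise inequivalent modules $L(D)$, where $D$ has no rays.

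Such a module occurs in $\mathcal C(\lambda)$ once if $\lambda$ orients $D$, and does not occur otherwise. The top of $\mathcal C(\lambda)$ and the socle of $\mathcal C(-\lambda)$ are both

$$\bigoplus_{p+q=n-r(\lambda)}L(D_\lambda;p,q)\quad\text{(untwisted)},\qquad L(\bar D_\lambda)\quad\text{(twisted)}.$$

To a pair $(\lambda,\mu)$ attach a *comparison word*. Write $\langle$ where $(\lambda_i,\mu_i)=(+,-)$, write $\rangle$ where $(\lambda_i,\mu_i)=(-,+)$, and write a dot where $\lambda_i=\mu_i$.

Read this word on a circle. The pair is *admissible* if repeated deletion of adjacent $\langle\,\rangle$ removes all brackets. Two brackets deleted together are *matched*. They *wrap* if $\langle$ stands to the right of $\rangle$ in the original row. The pair $(\lambda,-\lambda)$ is always admissible, with $r(\lambda)$ wrapping pairs.

**Theorem 2.** In every main or reduced multiplet,

$$\dim\operatorname{Hom}_G(\mathcal C(\lambda),\mathcal C(\mu))=\begin{cases}0&\text{if }(\lambda,\mu)\text{ is not admissible},\\ n+1-r(\lambda)&\text{if }\mu=-\lambda\text{ and the multiplet is untwisted},\\ 1&\text{otherwise.}\end{cases}$$

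A nonzero differential operator exists exactly when the pair is admissible and no brackets wrap. It is then unique up to a factor.

**Theorem 3.** Every operator $\mathcal C(\lambda)\to\mathcal C(-\lambda)$ maps into the socle.

Let $(\lambda,\mu)$ be admissible with $\mu\ne-\lambda$. A factor of $\mathcal C(\lambda)$ with diagram $D$ occurs in the image of the nonzero operator $\mathcal C(\lambda)\to\mathcal C(\mu)$ exactly when:

- in the untwisted case, the non-wrapping matched pairs are cups of $D$ and the wrapping brackets stand at rays of $D$;
- in the twisted case, all matched pairs are cups of $D$.

The other factors make up the kernel.

### 4.2 Basic representations

Call an irreducible module in $\mathcal H_\ell$ *basic* if every $\operatorname{Cap}_i$ kills it.

**Lemma 2.** In the untwisted case, the basic modules of $\mathcal H_\ell$ are the factors $T_{p,q}:=L_{p,q}$ of $J_\ell^\pm$ with $p+q=n-\ell$. In the twisted case the only basic module is $J_0^+$.

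*Proof.* For $\ell=0$ there is only one ER, and (F4) applies. Let $\ell\ge1$ and let $L$ be basic. We show that $L$ occurs in $J^+_\ell$.

*A quadratic identity.* By Lemma 1(b), $E_j$ and $F_j$ kill $L$ when $j$ and $j+1$ are both simple entries. They also kill it when they would create a triple entry. Hence

$$L\otimes V=F_\ell L\oplus F_0L,\qquad L\otimes V^*=E_{\ell-n}L\oplus E_{-n}L.$$

Each summand is zero or the image of $L$ under an equivalence, so $\Omega$ is scalar on it. Put $X=\Omega$ on $L\otimes V$ and $X=-\Omega-n$ on $L\otimes V^*$. In both cases $X^2=\ell X$. In $K$-equivariant blocks for $V=V_+\oplus V_-$, this says

$$X_{+-}X_{-+}=X_{++}(\ell-X_{++}),\qquad X_{--}X_{-+}=X_{-+}(\ell-X_{++}), \tag{3}$$

together with the same identities with $+$ and $-$ interchanged.

On $L\otimes V_+$, the block $X_{++}$ acts by $y$ on the component where the element $y$ of $Y(\kappa)$ is raised to $y+1$. On $L\otimes V_+^*$ it acts by $y$ where $y+1$ is lowered to $y$. The block $X_{--}$ acts in the same way with respect to $\kappa'$.

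*The $K$-types of $L$.* Fix a $K$-type $(\kappa,\kappa')$ of $L$. Put $\sigma(y)=1_{Y(\kappa)}(y)-1_{Y(\kappa)}(y+1)$, and define $\sigma'$ likewise from $\kappa'$.

Suppose $\sigma(y)=1$ and $y\ne0,\ell$. By (3), $X_{-+}$ is nonzero on the corresponding component of $L\otimes V_+$, and $X_{--}$ acts on its image by $\ell-y$. Thus $\kappa'$ arises from another weight by raising $\ell-y$, which means $\sigma'(\ell-y)=-1$.

Repeat this with $V^*$, and with $\kappa,\kappa'$ interchanged. We find that $h(y)=\sigma(y)+\sigma'(\ell-y)$ vanishes for $y\ne0,\ell$. Now $\sum\sigma(y)=0$ and $\sum y\sigma(y)=n$, and likewise for $\sigma'$. So $\sum h(y)=\sum yh(y)=0$, which forces $h=0$. Therefore $Y(\kappa')=\ell+1-Y(\kappa)$, and $(\kappa,\kappa')$ is a $K$-type of $J_\ell^+$.

*Identification of $L$.* By the first fundamental theorem of invariant theory, $U(\mathfrak g)^K$ is generated by the partial traces over $V_\pm$ of closed products of the four blocks of $\Omega$. By (3), each such product reduces to a polynomial in $X_{++}$ or $X_{--}$ that depends only on the product and on $\ell$. So $U(\mathfrak g)^K$ acts on a $K$-type by scalars that depend only on that $K$-type and on $\ell$.

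The identity $X^2=\ell X$ also holds on $J_\ell^+\otimes V$, which is a sum of two ERs. By (F1), $L$ is a factor of $J_\ell^+$.

Finally, $\operatorname{Cap}_iJ_\ell^+=0$ for $i\ne\ell$, and $\operatorname{Cap}_\ell J^+_\ell=J^+_{\ell-1}$. In the twisted case $J_\ell^+$ is irreducible and so has no basic factor. In the untwisted case, comparing types shows that $\operatorname{Cap}_\ell$ kills exactly the $L_{p,q}$ with $p+q=n-\ell$. ∎

### 4.3 Composition factors

*Proof of Theorem 1.*

*Labels.* Apply functors $\operatorname{Cap}_i$ that do not kill an irreducible $L$ until a basic module $T\in\mathcal H_r$ is reached. The deleted positions are the cups of a diagram $D$ with $2r$ rays. We check that $(D,T)$ does not depend on the choices.

Suppose neither $\operatorname{Cap}_i$ nor $\operatorname{Cap}_j$ kills $L$, where $i<j$. By Lemma 1(c),

$$[\mathcal C(\lambda):L]=[\operatorname{Cap}_i\mathcal C(\lambda):\operatorname{Cap}_iL]. \tag{4}$$

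So the words whose ERs contain $L$ have $\lambda_i\ne\lambda_{i+1}$, and they form a nonempty set stable under interchanging these two letters. The same holds for $j$. This excludes $j=i+1$, since ${+}{-}{+}$ would become ${-}{+}{+}$ and ${-}{+}{-}$ would become ${+}{-}{-}$.

For $j\ge i+2$, Lemma 1(b) gives the relations

$$\operatorname{Cap}_j\operatorname{Cup}_i=\operatorname{Cup}_i\operatorname{Cap}_{j-2},\qquad \operatorname{Cap}_{j-2}\operatorname{Cap}_i=\operatorname{Cap}_i\operatorname{Cap}_j$$

on Grothendieck groups. Since $L$ occurs in $\operatorname{Cup}_i\operatorname{Cap}_iL$, the first shows that $\operatorname{Cap}_{j-2}\operatorname{Cap}_iL\neq0$. By the second, this module equals $\operatorname{Cap}_i\operatorname{Cap}_jL$. Induction on $\ell$ proves that $(D,T)$ is well defined.

By Lemma 1(c), every pair $(D,T)$ labels exactly one $L$. With Lemma 2 this gives the modules $L(D;p,q)$ and $L(D)$.

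*Multiplicities.* By (4), the multiplicity of $L$ in $\mathcal C(\lambda)$ is zero unless $\lambda$ has opposite signs on each cup of $D$. In that case it equals $[\mathcal C(\lambda'):T]$, where $\lambda'$ is the word on the rays. This settles the twisted case.

In the untwisted case, $T=T_{p,q}$ contains the one-dimensional $K$-type $\tau$ with $Y(\kappa)=\{r+p,\dots,1-q\}$. No other irreducible module in $\mathcal H_r$ contains $\tau$. To see this, extend the modules to $U(n,n)$ and apply (F2). The minimal principal series is induced from a character of $(\mathbb C^\times)^n$. Its compact part is fixed by $\tau$, and the rest is fixed up to signed permutations by the infinitesimal character. This principal series contains $\tau$ once.

So $[\mathcal C(\lambda'):T]$ is the multiplicity of $\tau$ in $\mathcal C(\lambda')$. By Frobenius reciprocity, this is the multiplicity of $\det^{r+n}$ in the $U(n)$-module $\Sigma^\alpha\otimes\Sigma^\beta$. It is one if $a_i+b_{n+1-i}=r+1-n$ for all $i$, and zero otherwise. The condition says that $\lambda'$ is *antisymmetric*: $\lambda'_i=-\lambda'_{2r+1-i}$. Altogether, the multiplicity is one exactly when $\lambda$ orients $D$.

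*Top and socle.* Let $\lambda=u{+}{-}v$. If $L$ is an irreducible quotient of $\mathcal C(\lambda)$, then by (2) and adjunction $\operatorname{Cap}_iL$ is an irreducible quotient of $\mathcal C(uv)$.

Conversely, let $L'$ be an irreducible quotient of $\mathcal C(uv)$. The submodule in (2) is multiplicity-free, so it cannot map onto $\operatorname{Cup}_iL'$. Hence $\mathcal C(\lambda)$ maps onto the top of $\operatorname{Cup}_iL'$.

Induction reduces the claim on the top to $\lambda=-^r+^r$, where it is (F4). The socle is found dually. ∎

**Lemma 3.** Consider the untwisted case with $\ell\ge1$, and write $\operatorname{Cup}=\operatorname{Cup}_\ell$. Terms with a negative index are omitted.

(a) For $p+q=n-\ell+1$, the basic factors of $\operatorname{Cup}T_{p,q}$ are $T_{p-1,q}$ and $T_{p,q-1}$, each occurring once. Both survive under $\operatorname{Cup}T_{p,q}\subset\operatorname{Cup}J_{\ell-1}^+\to J^+_\ell$. If $L$ is irreducible and not basic, then $\operatorname{Cup}L$ has no basic factor.

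(b) In an ER, no basic factor lies in the submodule generated by another.

(c) The image of $x$ on $\operatorname{Cup}\mathcal C(\nu)$ has no basic factor, for any word $\nu$.

*Proof.* (a) The map to $J_\ell^+$ is nonzero, because $\operatorname{Cup}T_{p,q}$ is not multiplicity-free. Its image has top $L_{p,q}$, so by (F4) it contains $T_{p-1,q}$ and $T_{p,q-1}$. Thus each basic $T\in\mathcal H_\ell$ occurs in $\operatorname{Cup}T_1$ and $\operatorname{Cup}T_2$ for two distinct basic modules $T_1,T_2$.

By (2) and Theorem 1, $T$ occurs in $\operatorname{Cup}\mathcal C(\nu)$ twice if $\nu$ is antisymmetric, and not at all otherwise. In the first case $\mathcal C(\nu)$ contains $T_1$ and $T_2$. So there are no further occurrences.

(b) Use induction on $\ell$, starting from (F4) at $\ell=0$. An ER with a basic factor $T$ has an antisymmetric word. By duality we may assume that its middle letters are $+-$, so that the ER is the quotient in (2) of some $\operatorname{Cup}\mathcal C(\nu)$.

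Let $N_s\subset\mathcal C(\nu)$ be generated by $T_s$, for $s=1,2$. By induction $T_s$ is its only basic factor. Let $N_s'$ be the preimage of $T\subset J_\ell^+$ under

$$\operatorname{Cup}N_s\to\operatorname{Cup}T_s\to J^+_\ell.$$

By (a), $N_s'$ contains $T$ once and no other basic factor, and $\operatorname{Cup}(N_1\cap N_2)$ has no basic factor. So $N_1'+N_2'$ contains both copies of $T$. Its image in the ER is a submodule whose only basic factor is $T$.

(c) Let $\tau$ be the one-dimensional $K$-type of $T$ used above. The exact functor $\operatorname{Hom}_K(\tau,\operatorname{Cup}(\cdot))$ is one-dimensional on $T_1,T_2$ and zero on the other irreducible modules. The nilpotent $x$ therefore vanishes on its value at $T_1\oplus T_2$. By (b), $\mathcal C(\nu)$ either has $T_1\oplus T_2$ as a subquotient or contains neither module. So $x$ kills the $\tau$-isotypic part of $\operatorname{Cup}\mathcal C(\nu)$. ∎

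### 4.4 Intertwining operators

*Proof of Theorem 2.* Write $H(\lambda,\mu)$ for the space of operators. A bar over a word denotes deletion of the letters $i,i+1$.

*Step 1: a vanishing rule.* If $\lambda$ reads $+-$ at $i,i+1$, then (2) and adjunction give

$$H(\lambda,\mu)\subset\operatorname{Hom}(\mathcal C(\bar\lambda),\operatorname{Cap}_i\mathcal C(\mu)).$$

So $\operatorname{Cap}_i$ is injective on $H(\lambda,\mu)$, and this space vanishes if $\mu_i=\mu_{i+1}$. Dually, if $\mu$ reads $-+$ there, then $\operatorname{Cap}_i$ is injective and the space vanishes if $\lambda_i=\lambda_{i+1}$.

*Step 2: deleting $\langle\,\rangle$.* Let $\lambda$ read $+-$ and $\mu$ read $-+$ at $i,i+1$. For $f\in H(\bar\lambda,\bar\mu)$ consider

$$x\circ\operatorname{Cup}_if=\operatorname{Cup}_if\circ x.$$

By Lemma 1(a), this map kills the submodule in (2) for $\bar\lambda$, and its image lies in the submodule in (2) for $\bar\mu$. So it induces an element of $H(\lambda,\mu)$. This element is nonzero if $f\ne0$, because $x$ is nonzero on $\operatorname{Cup}_i(\operatorname{Im}f)$. Together with Step 1, this gives $H(\bar\lambda,\bar\mu)\cong H(\lambda,\mu)$.

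*Step 3: necessity.* Delete pairs $\langle\,\rangle$ that are adjacent in the row, as long as possible. If $H\ne0$, Step 1 shows that in the remaining word $\langle$ can be followed only by $\langle$, and $\rangle$ can be preceded only by $\rangle$. Both words have equally many signs of each kind, so the remaining pair is

$$\lambda=-^r\,w\,+^r,\qquad\mu=+^r\,w\,-^r, \tag{5}$$

where $w$ also has equally many signs of each kind. Reaching the form (5) is exactly admissibility, and $r$ is the number of wrapping pairs. It remains to compute $H$ for (5).

*Step 4: $w$ is empty.* The space is $\operatorname{Hom}(J_r^-,J_r^+)$. By (F4) it is one-dimensional in the twisted case.

In the untwisted case, the top of $J_r^-$ and the socle of $J_r^+$ are both $\bigoplus_{p+q=n-r}T_{p,q}$. The modules are multiplicity-free, so every image lies in this socle. There is therefore a basis $f_{p,q}$, with images $T_{p,q}$, and the dimension is $n+1-r$.

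*Step 5: $w$ has length at least four.* Choose two adjacent opposite signs in $w$. Let $\lambda',\mu'$ be the words with $-+$ in these places, and $\lambda'',\mu''$ those with $+-$. By (2) and adjunction there are exact sequences

$$\begin{aligned}0&\to H(\lambda',\mu')\to H(\bar\lambda,\bar\mu)\to H(\lambda',\mu''),\\ 0&\to H(\lambda'',\mu'')\to H(\bar\lambda,\bar\mu)\to H(\lambda',\mu'').\end{aligned} \tag{6}$$

The comparison word of $(\lambda',\mu'')$ has a dot directly before $\rangle$ or directly after $\langle$. So the last term vanishes by Step 1. Hence $w$ can be shortened without changing the dimension.

*Step 6: $w$ has length two.* By duality take $w=-+$, so that $\mathcal C(\lambda)=J^-_{r+1}$. In the twisted case this module is irreducible and is the socle of $\mathcal C(\mu)$, so $\dim H=1$.

In the untwisted case, the first sequence in (6) identifies $H(\lambda,\mu)$ with the kernel of

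$$\pi_*:\operatorname{Hom}(J^-_{r+1},\operatorname{Cup}J_r^+)\to\operatorname{Hom}(J^-_{r+1},J^+_{r+1}).$$

By Step 4, the source has a basis $\varphi_{p,q}$, $p+q=n-r$, where $\varphi_{p,q}$ has image in $\operatorname{Cup}T_{p,q}$. This image contains the socle $L_{p,q}$ and is a quotient of $J_{r+1}^-$. By (F4) it contains $T_{p-1,q}$ and $T_{p,q-1}$. Lemma 3(a) now gives

$$\pi_*\varphi_{p,q}=s_{p,q}\,f_{p-1,q}+t_{p,q}\,f_{p,q-1},\qquad s_{p,q}\ne0,\quad t_{p,q}\ne0,$$

where terms with a negative index are omitted.

So $\pi_*$ is a bidiagonal $(n-r)\times(n-r+1)$ matrix with nonzero entries on both diagonals. Its kernel is one-dimensional, as required. All coordinates of a nonzero kernel vector are nonzero. Hence, for $0\ne g\in H(\lambda,\mu)$,

$$\operatorname{Im}(\operatorname{Cap}_{r+1}g)\ \text{is the whole socle of }J_r^+. \tag{7}$$

*Step 7: differential operators.* The equivalences of §3.3, the sequence (2) and the map $x$ are built from bundle maps and the action of $U(\mathfrak g)$. They therefore exist for sheaves of smooth sections. Local operators are differential by Peetre's theorem. So the injections of Steps 1 and 2 preserve differential operators, and we may again assume (5).

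Homogeneity under $A$ shows that a nonzero invariant differential operator $\mathcal C(a|b)\to\mathcal C(a'|b')$ has order $\sum(a_i-a_i')$. For (5) with $r>0$ this number is negative, so there is no such operator. For $r=0$ it is zero, and the operator is scalar by Schur's lemma. ∎

### 4.5 Images

*Proof of Theorem 3.* By Theorem 1, the maps from the top of $\mathcal C(\lambda)$ to the socle of $\mathcal C(-\lambda)$ already form a space of the dimension given in Theorem 2. This proves the first statement. For the second, let $g\ne0$ be the operator and use induction on $\ell$.

*Case 1: the comparison word reads $\langle\,\rangle$ at $i,i+1$.* Write $\lambda=u{+}{-}v$. Since $\operatorname{Cap}_ig\ne0$, it suffices to show that every factor of $\operatorname{Im}g$ has a cup at $i,i+1$.

By Step 2, $\operatorname{Im}g$ is a quotient of the image of the operator $d:\mathcal C(u{+}{-}v)\to\mathcal C(u{-}{+}v)$ induced by $x$. The diagram $D$ of a factor of $\operatorname{Im}d$ is oriented by both words, so $\bar D$ joins $i$ to $i+1$. If this is not a cup of $D$, we are in the untwisted case and $i,i+1$ are the two middle rays.

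In that event, apply the functors $\operatorname{Cap}$ that remove all cups of $D$. They turn $d$ into an operator $d'$ between ERs whose words differ only in the middle pair, and $\operatorname{Im}d'$ has a basic factor. If the words have length two, this contradicts the first statement, since the socle of $J_1^-$ has no basic factor. If they are longer, Theorem 2 shows that $d'$ is a multiple of the operator induced by $x$. This contradicts Lemma 3(c).

*Case 2: the pair has the form (5), with $w$ nonempty.* Let $L$ be a factor of $\mathcal C(\lambda)$, with diagram $D$. There are three possibilities.

(i) $D$ has a cup at $j,j+1$ within $w$. Then $\operatorname{Cap}_jg\ne0$ by Step 1, and $L$ occurs in $\operatorname{Im}g$ exactly when $\operatorname{Cap}_jL$ occurs in $\operatorname{Im}\operatorname{Cap}_jg$. The claim follows by induction. When $w$ has length two, it follows from (7), or from the irreducibility of $J_r^\pm$ in the twisted case.

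(ii) $D$ has a cup at $j,j+1$ not within $w$. This cup joins a dot to a bracket, so $\mu_j=\mu_{j+1}$ and $L$ does not occur in $\mathcal C(\mu)$. This agrees with the claim.

(iii) $D$ has no cups, so $L$ is basic. We must show that $L$ occurs in the image. The word $w$ is antisymmetric, and by duality we may take its middle pair to be $-+$. Write $\operatorname{Cap}=\operatorname{Cap}_\ell$.

By induction or (7), $\operatorname{Im}\operatorname{Cap}g$ contains all basic modules of $\mathcal H_{\ell-1}$. By Lemma 3(a), $L$ does not occur in the kernel of $\operatorname{Cup}\operatorname{Cap}g$. The unit $\eta:\mathcal C(\lambda)\to\operatorname{Cup}\operatorname{Cap}\mathcal C(\lambda)$ is injective, because $\operatorname{Cap}$ kills its kernel but kills no factor of the socle. Since $\eta\circ g=\operatorname{Cup}\operatorname{Cap}g\circ\eta$, the factor $L$ does not occur in $\ker g$. ∎

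**Corollary.** In an untwisted multiplet, let $(\lambda,\mu)$ be admissible, with at least one dot and at least one wrapping pair. Then its operator is not a linear combination of products of differential operators and operators between Knapp–Stein conjugates.

*Proof.* The space of operators is one-dimensional, so it suffices to consider a single product. A product of differential operators is excluded by Theorem 2. If some operator in the product joins Knapp–Stein conjugates, then all factors of the image have the same diagram, by Theorems 1 and 3.

But Theorem 3 gives at least two diagrams in the image. Indeed, the dots can be joined by cups oriented by $\lambda$, and an outermost such cup can then be replaced by two rays. ∎

For $0<j<\ell$, the number of admissible pairs with $j$ matched pairs of brackets is

$$\binom{2\ell}{j}\binom{2\ell-2j}{\ell-j}.$$

Indeed, the $j$ opening brackets may stand anywhere and determine the closing ones, and the signs at the dots are then chosen. By the ballot theorem, $\binom{2\ell}{j-1}\binom{2\ell-2j}{\ell-j}$ of these pairs have wrapping brackets.

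## 5 Multiplets of SU(3,3)

### 5.1 Main multiplets

We use the names of [1]. The word of $\chi^+$ is the negative of that of $\chi^-$, and the two ERs have the same composition factors. The last two columns refer to the untwisted case.

| ER | word | length, untwisted | length, twisted | $\dim\operatorname{Hom}(\chi^-,\chi^+)$ | $\dim\operatorname{Hom}(\chi^+,\chi^-)$ |
|---|---|---|---|---|---|
| $\chi_0^-$ | `+++---` | 10 | 1 | 4 | 1 |
| $\chi_a^-$ | `++-+--` | 21 | 2 | 4 | 2 |
| $\chi_b^-$ | `+-++--` | 23 | 2 | 4 | 2 |
| $\chi_{b'}^-$ | `++--+-` | 23 | 2 | 4 | 2 |
| $\chi_c^-$ | `-+++--` | 12 | 1 | 3 | 2 |
| $\chi_{c'}^-$ | `+-+-+-` | 58 | 5 | 4 | 3 |
| $\chi_{c''}^-$ | `++---+` | 12 | 1 | 3 | 2 |
| $\chi_d^-$ | `-++-+-` | 25 | 2 | 3 | 3 |
| $\chi_{d'}^-$ | `+-+--+` | 25 | 2 | 3 | 3 |
| $\chi_e^-$ | `-++--+` | 23 | 2 | 3 | 3 |

Besides the identities there are $30+18+5=53$ differential operators, with one, two and three matched pairs respectively. There are also $6+12=18$ non-local operators between non-conjugate ERs. The six with one matched pair are

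$$\chi_e^-\to\chi_0^-,\quad\chi_{c'}^+\to\chi_a^-,\quad\chi_b^+\to\chi_{b'}^-,\quad\chi_{b'}^+\to\chi_b^-,\quad\chi_a^+\to\chi_{c'}^-,\quad\chi_0^+\to\chi_e^+.$$

One of the other twelve is $\chi_a^+\to\chi_0^-$. In the untwisted case with all $m_i=1$, it takes an 8-form on $U(3)$ to the function whose value at $z$ is the integral of the form over the cycle $\{y:\det(y-z)=0\}$.

The socle of the untwisted $\chi_0^+$ has four summands. The holomorphic and antiholomorphic discrete series singled out in [1] are two of them.

### 5.2 Reduced multiplets

Each type $R_1,\dots,R_5$ has $\ell=2$ and six ERs. In the untwisted case the words `++--`, `+-+-`, `+--+` give ERs of lengths 9, 19, 10. The operators to their conjugates form spaces of dimensions 4, 4, 3, and those in the opposite direction form spaces of dimensions 2, 3, 3.

There are eight differential operators besides the identities. There are two non-local operators between non-conjugate ERs, from `-+-+` to `++--` and from `--++` to `+-+-`.

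### 5.3 Further reduction of multiplets

Each type $R^3_{ab}$ with $b-a\ge2$ has $\ell=1$ and two ERs. In the untwisted case both have length 7. The operators from `+-` to `-+` form a space of dimension 4, and those in the opposite direction a space of dimension 3.

Up to a factor, exactly one of these operators is differential. Its order is the difference of the two simple entries. In the twisted case it is an isomorphism of irreducible representations.

### 5.4 Last reduction of multiplets

The type $R^3_{135}$ has $\ell=0$ and the single ER $\chi_d$. The untwisted $\chi_d$ is a direct sum of four inequivalent irreducible representations. The twisted $\chi_d$ is irreducible.

We have not determined the full submodule lattices or the unitarity of the factors. Only the statements on differential operators carry over to the parabolically related algebra $sl(2n,\mathbb R)$; the others use the real form $SU(n,n)$.
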